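# A short proof that shearing implies mixing of all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanigowski and Ravotti proved that mixing, locally uniformly shearing flows are mixing of all orders. We give a short proof by induction on ordinary $k$-mixing. The same inequality gives polynomial rates and direct proofs of their results on surface flows and time-changes of unipotent flows.

## 1. Introduction

Marcus [Ma] proved that horocycle flows are mixing of all orders, by perturbing the initial point and averaging over the resulting time shifts. Related arguments appear in [Ry] and, with rates, in [BEG]. For some surface flows, multiple mixing was deduced from Ratner-type properties [FK, KKU].

Kanigowski and Ravotti [KR] allowed the time shifts to depend on the point. They defined *locally uniformly shearing* (LUS) flows and a quantitative variant (QLUS). Their main theorem and its quantitative companion are as follows.

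**Theorem 1** ([KR, Theorem 6.8]). *Every mixing LUS flow is mixing of all orders.*

**Theorem 2** ([KR, Theorem 7.7]). *Every polynomially mixing QLUS flow is polynomially mixing of all orders.*

To my knowledge theirs are the only proofs; the recent note [Ku] quotes Theorem 1 as a black box. The difficulty is that $k$-mixing cannot be applied at times that depend on the point. In [KR] this is overcome by inducting on a stronger property $\mathrm{Par}(k)$, which is mixing localized to every tall tower. This requires a uniform version of $\mathrm{Par}(k)$, the Rokhlin lemma, the approximation of intersections of towers by towers, and a hypothesis (LUS1)(b) on preimages of towers.

**What is new.** We need none of these. As in [KR], we perturb the point and remove one function by Cauchy–Schwarz. The new step is to *freeze the time shifts and average along the flow*. For each of the finitely many values of the shifts, ordinary $k$-mixing makes this average nearly constant. It then no longer matters how the shifts depend on the point.

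Section 2 is the complete proof of Theorem 1, and it does not use (LUS1)(b). Section 3 proves Theorem 2. One bookkeeping constant is worse there: the index of the norm grows by $2D$ per order instead of $D$, where $D$ is the loss in the product inequality for the norms. For $C^d$ or Lipschitz norms, $D=0$.

Our criterion can also be checked without constructing towers. Sections 4 and 5 do this and recover Theorems A–E of [KR]. The terms used below are defined there.

**Theorem 3.**

1. *The mixing special flows with logarithmic singularities of [Ul, Ra1, CW] are mixing of all orders.*
2. *Every special flow with power singularities over an ergodic interval exchange is mixing of all orders.*
3. *Over a Diophantine rotation, such a flow is polynomially mixing of all orders for bounded Lipschitz observables.*
4. *So is every admissible time-change of a unipotent flow.*

In [KR], part 2 is proved for rotations and one singularity. For part 3, [KR] assumes $q_{n+1}\le Cq_n\log^2q_n$ and takes the rate of 2-mixing from [FFK], where the exponent of the singularity is close to 1. Our proofs of parts 2 and 3 are self-contained. Parts 1 and 4 use the same earlier results on 2-mixing as [KR] does.

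**Notation.** Let $(f_t)$ be a measurable flow on a separable metric space $X$, preserving a Borel probability measure $\mu$. Functions are real-valued. A *tuple* $\mathbf t$ is a list $0=t_0<t_1<\dots<t_k$, and $\Delta$ is its smallest gap. The flow is *$(k+1)$-mixing* if
$$\int\prod_{i=0}^k\phi_i\circ f_{t_i}\,d\mu\longrightarrow\prod_{i=0}^k\int\phi_i\,d\mu\qquad(\Delta\to\infty)$$
for all bounded measurable $\phi_i$. We write $A_H\phi=\frac1H\int_0^H\phi\circ f_s\,ds$, and $|\cdot|$ for the maximum norm on $\mathbb R^k$. Implied constants depend only on $k$, the flow and the norms in use.

## 2. Proof of Theorem 1

### 2.1. The hypothesis

A *tower of height $h$* is a measurable set that is the disjoint union of levels $f_uB$, $0\le u\le h$. A *$(\delta,h)$-family* is a finite family of disjoint towers, of heights at least $h$ and total measure at least $1-2\delta$.

We use only the following part of the definition of LUS [KR, Definition 6.1]. There is $a\in(0,1/2]$ such that, for every $k\ge1$ and $\delta\in(0,1/2)$, there is $M\ge\delta^{-2}$ with the following property. For every $h$, and every tuple with $\Delta$ large enough, there are measurable maps $g_1,\dots,g_K:X\to X$, where $K=\lfloor1/\delta\rfloor$, such that:

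* **(L1)** $|\mu(g_m^{-1}A)-\mu(A)|\le3\delta$ for all measurable $A$, and $\operatorname{dist}(g_mx,x)\le\delta$ outside a set of measure $2\delta$.
* **(L2)** There is a $(\delta,h)$-family of towers with labels $j\in\{1,\dots,k\}$. On a tower labelled $j$, we have $\operatorname{dist}(f_{t_j}g_mx,f_{t_j+mM^a}x)\le\delta$ for all $m$.
* **(L3)** For each $i\in\{1,\dots,k\}$ and each $m$, there is a $(\delta,h)$-family of towers with integer labels $|\ell|\le M/\delta$. On a tower labelled $\ell$, we have $\operatorname{dist}(f_{t_i}g_mx,f_{t_i+\ell\delta}x)\le\delta$.

To match this with [KR], take their height parameter at least $h^2$ and extend their maps by the identity. They require $\mu(g_m^{-1}A)\ge(1-\delta)\mu(A)$ for all $A$ inside a set of measure at least $1-2\delta$. Hence $\mu(g_m^{-1}A)\ge\mu(A)-3\delta$ for every $A$. Taking complements gives the first half of (L1).

### 2.2. Freezing the shifts

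Let $x$ be a random point with law $\mu$. Let $\omega,\omega'$ be two samples from an auxiliary probability space $\Omega$, with $x,\omega,\omega'$ independent.

**Definition.** Let $R\subset\mathbb R^k$ be finite. An *$(\varepsilon,R,H)$-shear* of $\mathbf t$ is a measurable map $r:X\times\Omega\to R$ with the following two properties, where $r=r(x,\omega)$, $r'=r(x,\omega')$ and $r_0=0$.

* **(S1)** $\mathbb P(|r-r'|<1/\varepsilon)\le\varepsilon$.
* **(S2)** For each $s\in[0,H]$ there is a random point $w_s=w_s(x,\omega)$ such that $|\mathbb P(w_s\in A)-\mu(A)|\le\varepsilon$ for all measurable $A$ and, with probability at least $1-\varepsilon$,
$$\operatorname{dist}(f_{t_i}w_s,\ f_{s+t_i+r_i}x)\le\varepsilon\qquad(0\le i\le k).$$

The flow is *shearing* if for all $k$ and $\varepsilon\in(0,1/2)$ there is a finite $R$ such that, for each $H\ge1$, every tuple with $\Delta$ large enough has an $(\varepsilon,R,H)$-shear.

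What matters is that $r$ does not depend on $s$, and $R$ does not depend on $H$.

**Lemma 4.** *LUS flows are shearing.*

*Proof.* Take $h=H/\delta$, and let $\omega=m$ be uniform on $\{1,\dots,K\}$. Define $r_i(x,m)$ to be

* $mM^a$, if $x$ lies in an (L2) tower labelled $i$;
* otherwise $\ell\delta$, if $x$ lies in an (L3) tower for $(i,m)$ labelled $\ell$;
* otherwise $0$.

Then $r$ takes values in a finite set $R$ independent of $H$ and $\mathbf t$. With probability at least $1-4\delta$, the point $x$ lies in an (L2) tower and $m\ne m'$. In that case $|r-r'|\ge M^a\ge\delta^{-2a}$.

Let $\mathcal T$ be a tower of height at least $h$, and let $0<s\le H$. The set $E=\mathcal T\setminus f_{-s}\mathcal T$ lies in the top $s$ units of $\mathcal T$. So the sets $f_{-js}E$, $0\le j<K$, are disjoint subsets of $\mathcal T$, and $\mu(E)\le\mu(\mathcal T)/K\le2\delta\mu(\mathcal T)$.

Put $w_s=g_m(f_sx)$, and fix $s$ and $m$. Outside a set of measure $4(k+1)\delta$, the point $x$ lies in a tower of each of the $k+1$ families defining $r(\cdot,m)$, and $f_sx$ lies in the same towers. For such $x$, conditions (L2) and (L3) at the point $f_sx$ give the distance bounds in (S2) for $i\ge1$. Condition (L1) gives the bound for $i=0$ and controls the law of $w_s$. Thus $r$ is an $(O(\delta^{2a}),R,H)$-shear. ∎

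### 2.3. The inequality

Let $\phi_0,\dots,\phi_k$ be 1-Lipschitz and bounded by 1. For $p\in\mathbb R^k$ put
$$F_p=\prod_{i=1}^k\phi_i\circ f_{t_i+p_i},\qquad c(p)=\prod_{i=1}^k\langle\phi_i\circ f_{p_i},\phi_i\rangle.$$
The correlation to be estimated is $C(\mathbf t)=\int\phi_0F_0\,d\mu$.

**Lemma 5.** *If $r$ is an $(\varepsilon,R,H)$-shear of $\mathbf t$, then*
$$C(\mathbf t)^2\le O(\varepsilon^2)+2\,\mathbb E\,c(r-r')+2\sum_{p,q\in R}\big\|A_H(F_pF_q)-c(p-q)\big\|_1.\tag{1}$$

*Proof.* By (S2), for every $s\in[0,H]$,
$$C(\mathbf t)=\mathbb E\,(\phi_0F_0)(w_s)+O(\varepsilon)=\mathbb E_x\big[\phi_0(f_sx)\,\mathbb E_\omega F_r(f_sx)\big]+O(\varepsilon).$$
Cauchy–Schwarz in $x$ gives
$$C(\mathbf t)^2\le O(\varepsilon^2)+2\,\mathbb E\,(F_rF_{r'})(f_sx).$$
Average over $s\in[0,H]$. Since $r$ and $r'$ do not depend on $s$, the integrand becomes $A_H(F_pF_q)(x)$ evaluated at $(p,q)=(r,r')$. This is at most
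$$c(r-r')+\sum_{p,q\in R}\big|A_H(F_pF_q)(x)-c(p-q)\big|.$$
Take expectations. ∎

### 2.4. The induction

By Lemma 4, Theorem 1 follows from the next statement.

**Proposition 6.** *Every mixing, shearing flow is mixing of all orders.*

*Proof.* Assume $k$-mixing, with $k\ge2$. By density, it suffices to prove $(k+1)$-mixing for $\phi_i$ as in §2.3. Correlations in which some function is constant are covered by $k$-mixing. So we may assume that $\int\phi_i=0$ for all $i$, and we must show that $C(\mathbf t)\to0$.

Fix $p,q\in\mathbb R^k$ and put
$$\psi_i=(\phi_i\circ f_{p_i})(\phi_i\circ f_{q_i}),\qquad U=F_pF_q=\prod_{i=1}^k\psi_i\circ f_{t_i},\qquad c=c(p-q)=\prod_{i=1}^k\int\psi_i.$$
Expanding the square gives
$$\|A_HU-c\|_2^2\le\frac2H\int_0^H\big|\langle U\circ f_u,U\rangle-c^2\big|\,du+2\Big|\int U-c\Big|.\tag{2}$$
Apply $k$-mixing to the functions $\psi_i$, and to the functions $\psi_i\cdot(\psi_i\circ f_u)$. As $\Delta\to\infty$, for each fixed $u$,
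$$\int U\to c,\qquad\langle U\circ f_u,U\rangle\to\prod_{i=1}^k\langle\psi_i\circ f_u,\psi_i\rangle.\tag{3}$$
By mixing, the last product tends to $c^2$ as $u\to\infty$. By bounded convergence, the right side of (2) therefore tends to 0 if first $\Delta\to\infty$ and then $H\to\infty$.

Now fix $\varepsilon$ and its finite set $R$, and take these two limits in (1). The sum vanishes, and (S1) gives
$$\limsup_{\Delta\to\infty}C(\mathbf t)^2\le O(\varepsilon)+2\sup_{|p|\ge1/\varepsilon}|c(p)|.$$
By mixing, the right side tends to 0 with $\varepsilon$. ∎

This completes the proof of Theorem 1.

## 3. Polynomial rates

Let $\mathcal A$ be a vector space of bounded Lipschitz functions containing the constants. Let $N_d$ be norms on $\mathcal A$, increasing in $d$, with $\|\phi\|_{\rm Lip}:=\|\phi\|_\infty+\operatorname{Lip}\phi\lesssim N_d(\phi)$. *Polynomial $k$-mixing* means that, for some $d$ and $\eta>0$, the error in $k$-mixing is $O(\Delta^{-\eta}\prod_iN_d(\phi_i))$ for all $\phi_i\in\mathcal A$. We assume:

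**(N)** For each $d$ there are $d^+\ge d$ and $B$ with the following property. Let $|\phi|\le1$, $N_{d^+}(\phi)\le1$ and $L\ge2$. Then every product of at most four functions $\phi\circ f_u$ with $|u|\le L$ is within $O(1/L)$ in $L^1$ of some $\psi\in\mathcal A$ with $|\psi|\le1$ and $N_d(\psi)\lesssim L^B$.

In [KR, §3.3] the test functions are $C_c^\infty(X)$, and the norms satisfy
$$N_d(\phi\psi)\lesssim N_{d+D}(\phi)N_{d+D}(\psi),\qquad N_d(\phi\circ f_u)\lesssim(1+|u|)^{\sigma(d)}N_d(\phi).$$
If $X$ is not compact, adjoin the constants by setting $N_d(\phi+b)=N_d(\phi)+|b|$. Then (N) holds with $d^+=d+2D$, and $\psi$ is the product itself.

Call the flow *polynomially shearing* if for each $k$ there is $B$ with the following property. Whenever $\varepsilon\in(0,1/2)$, $H\ge1$ and $\Delta\ge(H/\varepsilon)^B$, the tuple has an $(\varepsilon,R,H)$-shear with $\#R\le\varepsilon^{-B}$ and $\max_{p\in R}|p|\le\varepsilon^{-B}$.

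The definition of QLUS [KR, Definition 7.1] gives (L1)–(L3) with $M=\delta^{-1/\gamma_k}$ whenever $\Delta\ge(4\max(M,h^2))^{1/\gamma_k}$, where $0<\gamma_k\le1/4$. So the proof of Lemma 4 shows that QLUS flows are polynomially shearing. Theorem 2 is thus a case of the next statement.

**Proposition 7.** *Under (N), every polynomially mixing, polynomially shearing flow is polynomially mixing of all orders.*

*Proof.* Suppose that $d$ and $\eta\in(0,1)$ work for all orders up to $k\ge2$. Let $B\ge1$ work both in (N) and in the definition of polynomial shearing. Normalize the $\phi_i$ as in Proposition 6, with also $N_{d^+}(\phi_i)\le1$. Put
$$L=\varepsilon^{-4B-2},\qquad H=L^{(2B+1)/\eta}.$$

Let $p,q\in R$ and $0<u\le H$. By $k$-mixing and (N) with parameter $2H$, both errors in (3) are $O(H^{-1}+H^{kB}\Delta^{-\eta})$. By 2-mixing and (N) with parameter $L$, the product in (3) equals $c^2+O(L^{-1}+L^{2B}u^{-\eta})$. So (2) gives
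$$\|A_HU-c\|_2^2\lesssim L^{-1}+L^{2B}H^{-\eta}+H^{kB}\Delta^{-\eta}.$$

Take $\varepsilon=\Delta^{-1/B'}$, with $B'$ a large constant and $\Delta$ large. Then the shear exists and the right side above is $O(1/L)$. The sum in (1) is $O(\varepsilon^{-2B}L^{-1/2})=O(\varepsilon)$. Also $\mathbb E\,c(r-r')\lesssim\varepsilon^\eta$, by (S1) and 2-mixing. Hence $|C(\mathbf t)|\lesssim\Delta^{-\eta/(2B')}$. ∎

## 4. Surface flows

Let $T$ be an ergodic interval exchange of the circle $\mathbb T$, and let $\Sigma\neq\emptyset$ be a finite set containing its discontinuities. Let $\Phi\in C^2(\mathbb T\setminus\Sigma)$ satisfy $\int\Phi=1$ and $\kappa:=\inf\Phi>0$. Write $S_n$ for the Birkhoff sums of $\Phi$.

The special flow moves points upward at unit speed in $X=\{(x,y):0\le y<\Phi(x)\}$, with $(x,\Phi(x))$ sent to $(Tx,0)$. We use the metric $|x-x'|+|y-y'|$. The measure $\mu$ is Lebesgue measure, and $\nu=\Phi\,dx$ is its projection to $\mathbb T$.

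Define $n=n(x,t)$ by $S_n(x)\le t<S_{n+1}(x)$. If the *overshoot* $t-S_n(x)$ exceeds $M_0>1$, then $f_{t-\kappa}(x,y)$ has height greater than $M_0-1$ for all $y<\kappa$. Hence, uniformly in $t$,
$$\operatorname{Leb}\{x:t-S_{n(x,t)}(x)>M_0\}\le\kappa^{-1}\mu\{y>M_0-1\}.\tag{4}$$

### 4.1. From stretched intervals to shears

**Lemma 8** (continuity). *For $\varepsilon\in(0,1)$ and $L\ge1$, there are $\Lambda\ge1$ and $W\subset X$ with $\mu(W)\ge1-5\varepsilon$ such that:*

1. *If $(x,y)\in W$ and $\Lambda|u|\le\varepsilon$, then $y<\Phi(x+u)$.*
2. *If $|b|\le L$, $f_bz\in W$, $\Lambda\operatorname{dist}(z,z')\le\varepsilon$ and $|e|\le\varepsilon$, then $\operatorname{dist}(f_bz,f_{b+e}z')\le\Lambda\operatorname{dist}(z,z')+|e|$.*

*Proof.* Let $N=\lceil L/\kappa\rceil+1$. Let $W$ consist of the points with $2\varepsilon<y<\Phi(x)-2\varepsilon$ and $\operatorname{dist}(T^jx,\Sigma)>2\rho$ for all $|j|\le N$. For small $\rho$ we have $\mu(W)\ge1-5\varepsilon$. Let $P$ bound $|\Phi'|$ outside the $\rho$-neighbourhood of $\Sigma$, and put $\Lambda=1+1/\rho+(N+1)P$. Part 1 follows from $|\Phi(x+u)-\Phi(x)|\le P|u|$.

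For part 2, write $z=(\xi,v)$ and $z'=(\xi+u,v')$. Then $f_bz=(x,y)=(T^j\xi,\,v+b-S_j(\xi))$ for some $|j|\le N$, and $T^j(\xi+u)=x+u$. The number $y'=v'+b+e-S_j(\xi+u)$ satisfies
$$|y'-y|\le|v'-v|+NP|u|+|e|.$$
Hence $0<y'<\Phi(x+u)$, so $f_{b+e}z'=(x+u,y')$, and the bound follows. ∎

Call a dyadic interval $I$ *$(\varepsilon,M)$-stretched* for $\mathbf t$ if there are integers $n_1,\dots,n_k\ge0$ such that:

* **(a)** $T^jI\cap\Sigma=\emptyset$ for $0\le j<\max_i n_i$, and $|S_{n_i}-t_i|\le M$ on $I$ for every $i$.
* **(b)** For some $i$ and all $b\in\mathbb R$, $\operatorname{Leb}\{x\in I:|S_{n_i}(x)-b|\le2/\varepsilon\}\le\varepsilon|I|$.

**Lemma 9.** *Let $\varepsilon<1/2$. Choose $y_0\ge0$ with $\mu\{y>y_0\}\le\varepsilon$, and take $\Lambda$ from Lemma 8 with $L=H+M+y_0$. Suppose that a family of $(\varepsilon,M)$-stretched intervals of length at most $\varepsilon/\Lambda$ covers $\nu$-measure at least $1-\varepsilon$. Then $\mathbf t$ has an $(O(\varepsilon),R,H)$-shear with $R=(\varepsilon\mathbb Z\cap[-2M,2M])^k$.*

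*Proof.* Keep the maximal intervals of the family, which are disjoint. Let $z=(x,y)$ have law $\mu$. If $x$ lies in one of these intervals $I$, use $\omega$ to choose $x'$ uniformly in $I$. Let $r_i$ be $S_{n_i}(x)-S_{n_i}(x')$, rounded towards zero to $\varepsilon\mathbb Z$. If $x$ is not covered, put $x'=x$ and $r=0$. Then (b) gives (S1).

Put $w_s=f_{s+y}(x',0)$. The pair $(x',y)$ has density 1 on each $I\times[0,\inf_I\Phi)$, and it equals $z$ when $x$ is not covered. By Lemma 8(1), the law of $w_0$ dominates $\mu|_W$. So the law of $w_s=f_sw_0$ is within $5\varepsilon$ of $\mu$ on every set.

Suppose $x$ is covered. Let $n=n_i$, with $n_0=0$, and put $b=s+y+t_i-S_n(x')$. Then
$$f_{t_i}w_s=f_b(T^nx',0),\qquad f_{s+t_i+r_i}z=f_{b+e}(T^nx,0),$$
where $|e|\le\varepsilon$ and $|T^nx-T^nx'|\le\varepsilon/\Lambda$. With probability $1-O(\varepsilon)$, we have $|b|\le L$ and $f_{t_i}w_s\in W$ for all $i$. Lemma 8(2) now gives (S2). ∎

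So, given $k$ and $\varepsilon$, it suffices to find $M$ such that stretched intervals of any prescribed maximal length cover $\nu$-measure $1-\varepsilon$ once $\Delta$ is large. Below we put $n_i=n(x,t_i)$. Using (4), we fix $M_0$ and discard a set of $\nu$-measure $\varepsilon/2$, so that the $k$ overshoots of each remaining $x$ are at most $M_0$.

### 4.2. Logarithmic singularities: Theorem 3(1)

Mixing is proved in [Ul, Ra1, CW] by establishing the following estimates; see [KR, §9.3] for their locations. For large $t$, there are disjoint intervals $J$, with lengths tending uniformly to 0, that cover all but an arbitrarily small prescribed measure. For $x\in J$ and $n=n(x,t)$, they satisfy $T^jJ\cap\Sigma=\emptyset$ for $0\le j\le n$, and
$$|J|\min_J|S_n'|\ge K(t)\to\infty,\qquad|J|\max_J|S_n''|\le\min_J|S_n'|.$$
In particular, $|S_n'|$ varies by a factor of at most 2 on $J$.

Discarding a further $\nu$-measure $\varepsilon/2$, assume that for each $i$ the point $x$ lies in such an interval $J_i$ for the time $t_i$, at distance at least $|J_i|K(t_i)^{-1/2}$ from its ends. Let $V=8\varepsilon^{-2}$, and take the dyadic interval $I\ni x$ with
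$$V\le|I|\max_i|S_{n_i}'(x)|<2V.$$
Then $|I|\le2V|J_i|/K(t_i)$. So for large $\Delta$, the interval $I$ is as short as we like and lies in every $J_i$. Condition (a) holds with $M=M_0+4V$. For the maximizing $i$ we have $|S_{n_i}'|\ge V/(2|I|)$ on $I$, which gives (b). Lemma 9 and Proposition 6 finish the proof. ∎

### 4.3. Power singularities: Theorem 3(2)

*Power singularities* means that $\Phi''(x)\asymp\operatorname{dist}(x,\Sigma)^{-2-\gamma}$ near $\Sigma$, for some $0<\gamma<1$. As in Kochergin's work [Ko], the stretching comes from convexity. Put
$$\rho_n(x)=\min_{0\le j<n}\operatorname{dist}(T^jx,\Sigma),\qquad D_n(x)=\sum_{0\le j<n}\operatorname{dist}(T^jx,\Sigma)^{-2-\gamma}.$$
By ergodicity, $\rho_n\to0$ and $D_n/n\to\infty$ almost everywhere. Within distance $\rho_n(x)/2$ of $x$ we have $c_1D_n(x)-c_2n\le S_n''\le c_2D_n(x)$, for constants $c_1,c_2>0$. So, for all $n$ beyond some $n_*(x)$,
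$$S_n''\asymp D_n(x)\quad\text{within distance }\rho_n(x)/2\text{ of }x.\tag{5}$$

**Shearing.** Let $V$ be a large constant times $\varepsilon^{-3}$. Choose a power of two $\ell$ with
$$V\le\max_i\big(|S_{n_i}'(x)|\,\ell+D_{n_i}(x)\,\ell^2\big)<4V.$$
With $\rho=\rho_{n_k}(x)$, we have $\ell^2\le4V/D_{n_k}(x)\le4V\rho^{2+\gamma}$. For large $\Delta$, outside a further set of $\nu$-measure $\varepsilon/2$,
$$n_1\ge n_*(x),\qquad\rho^\gamma\le1/(16V),\qquad\rho\le\varepsilon/\Lambda.\tag{6}$$
Then $\ell\le\rho/2$, so (5) holds for every $n_i$ on the dyadic interval $I\ni x$ of length $\ell$. Taylor's formula gives (a) with $M=M_0+O(V)$.

For (b), take the maximizing $i$ and rescale $I$ to $[0,1]$. Then $S_{n_i}$ becomes a function $\sigma$ with $\sigma''\asymp Q:=D_{n_i}(x)\ell^2$, and $|\sigma'|\ge V-Q$ at one point. If $Q/V$ is below a small constant, then $|\sigma'|\ge V/2$ throughout. Otherwise $\sigma''\gtrsim V$ throughout. In both cases, the preimage of an interval of length $4/\varepsilon$ has measure $O((\varepsilon V)^{-1/2})\le\varepsilon$. So the flow is shearing, by Lemma 9.

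**Mixing.** This is Kochergin's theorem. We derive it from (1), because we shall need a rate. Take $k=1$, $\phi=\phi_1$ with $\int\phi=0$, and the shear just constructed. For a fixed initial point lying over one of the intervals,
$$\mathbb E_{\omega,\omega'}\,c(r-r')=\|\mathbb E_\omega\,\phi\circ f_r\|_2^2\le\|\mathbb E_\omega\,\phi\circ f_r\|_1.$$
Undoing the rounding of $r$ changes the right side by $O(\varepsilon)$, because $\|\phi\circ f_e-\phi\|_1\lesssim|e|$.

Since $S_{n_1}$ is strictly convex on $I$, the law of the unrounded $r$ is a sum of at most two measures, each with a monotone density on an interval. Translating such a density by $s$ changes it in $L^1$ by at most twice the largest mass of an interval of length $s$. By (b), this is $O(\varepsilon)$ for $0\le s\le1/\varepsilon$. Averaging over these $s$, we may replace $\phi$ by $A_{1/\varepsilon}\phi$ on the right side, at a cost of $O(\varepsilon)$.

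With $\psi_{pq}=(\phi\circ f_p)(\phi\circ f_q)$, inequality (1) therefore gives
$$\langle\phi_0,\phi\circ f_{t_1}\rangle^2\lesssim\varepsilon+\|A_{1/\varepsilon}\phi\|_1+\sum_{p,q\in R}\Big\|A_H\psi_{pq}-\int\psi_{pq}\Big\|_1.\tag{7}$$
Let $t_1\to\infty$, then $H\to\infty$, then $\varepsilon\to0$. The mean ergodic theorem gives mixing, and Proposition 6 applies. ∎

## 5. Rates in the examples

In this section, $\mathcal A$ consists of all bounded Lipschitz functions, and every $N_d$ is $\|\cdot\|_{\rm Lip}$. We check the three hypotheses of Proposition 7.

### 5.1. Diophantine rotations: Theorem 3(3)

Let $T$ be the rotation by $\alpha$, whose denominators satisfy $q_{n+1}\lesssim q_n^\tau$ for some $\tau\ge1$. Let $\Phi$ be as in §4.3. Then
$$\nu(E)\lesssim\operatorname{Leb}(E)^{1-\gamma},\qquad\mu\{y>y_0\}\lesssim y_0^{1-1/\gamma},\qquad|\Phi'|\lesssim\operatorname{dist}(\cdot,\Sigma)^{-1-\gamma}.$$
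Consequently $y_0$, $M_0$ and $M$ in Section 4 are $\varepsilon^{-O(1)}$, and $\Lambda\lesssim(L/\varepsilon)^{O(1)}$ in Lemma 8.

**Polynomial shearing.** By unique ergodicity, $D_n/n\to\infty$ uniformly, so $n_*$ is bounded. By Markov's inequality for $S_{\lceil\sqrt t\rceil}$, we have $n(x,t)\ge\sqrt t$ outside Lebesgue measure $O(t^{-1/2})$. The Diophantine condition gives $\rho_n\lesssim n^{-1/\tau}$. So (6) holds outside $\nu$-measure $\varepsilon/2$ once $\Delta$ exceeds a fixed power of $H/\varepsilon$.

**Condition (N).** Apply Lemma 8(2) with $\varepsilon=1/L$ and $e=0$. If $\|\phi\|_{\rm Lip}\le1$ and $|u|\le L$, then $\phi\circ f_u$ is $2L\Lambda$-Lipschitz on $f_{-u}W$. A product of at most four such functions is therefore $L^{O(1)}$-Lipschitz on a set of measure at least $1-20/L$. Extend it to $X$ with the same Lipschitz constant (McShane's extension), and truncate to $[-1,1]$.

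**Polynomial mixing.** It suffices to find $\zeta>0$ with
$$\Big\|A_H\phi-\int\phi\Big\|_1\lesssim\|\phi\|_{\rm Lip}\,H^{-\zeta}.\tag{8}$$
Indeed, by (N), each summand in (7) is then $O(L^{-1}+L^BH^{-\zeta})$ for any $L\ge2M$. Take $L$, $H$ and $t_1$ to be successively larger fixed powers of $1/\varepsilon$.

To prove (8), let $\int\phi=0$ and $\|\phi\|_{\rm Lip}\le1$. Put $\chi(x)=\int_0^{\Phi(x)}\phi(x,y)\,dy$. Then $\int\chi=0$ and
$$\|\chi(\cdot+u)-\chi\|_1\le|u|+\|\Phi(\cdot+u)-\Phi\|_1\lesssim|u|^{1-\gamma}.$$
Let $q$ be the largest denominator not exceeding $H^{(1-\gamma)/4}$, so that $q\gtrsim H^{(1-\gamma)/(4\tau)}$. The points $j\alpha$, $0\le j<q$, lie within $1/q$ of distinct multiples of $1/q$. Comparing $\chi(\cdot+j\alpha)$ with the average of $\chi(\cdot+u)$ over the corresponding interval of length $1/q$ gives $\|\sum_{j<q}\chi\circ T^j\|_1\lesssim q^\gamma$.

Cut the orbit of $(x,0)$ up to time $H$ into blocks of $q$ returns to the base. There are at most $H/(\kappa q)$ complete blocks. Their contribution to $A_H\phi(x,0)$ has $L^1(\mathbb T)$ norm $O(q^{\gamma-1})$.

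Outside a set of $x$ of Lebesgue measure $O(H^{-(1-\gamma)/(2\gamma)})$, we have $\Phi(T^jx)\le H^{(1+\gamma)/2}$ for all $0\le j\le H/\kappa$. For such $x$, the incomplete block and the change of starting point from $(x,0)$ to $(x,y)$ contribute $O(qH^{(\gamma-1)/2})=O(H^{(\gamma-1)/4})$.

By Markov's inequality, $\sup_y|A_H\phi(x,y)|$ is thus polynomially small outside a set of $x$ of polynomially small Lebesgue measure. That set also has polynomially small $\nu$-measure, which proves (8). ∎

### 5.2. Time-changes of unipotent flows: Theorem 3(4)

Let $G$ be a connected semisimple Lie group with finite centre and no compact factors, and let $\Gamma$ be an irreducible lattice. Give $X=\Gamma\backslash G$ the metric induced by a left-invariant Riemannian metric. Let $(u_v)$ be a nontrivial unipotent one-parameter subgroup.

An *admissible time-change* is given by a smooth function $\alpha>0$ of integral 1 that is constant outside a compact set. It is the flow
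$$f_tx=xu_\tau,\qquad\text{where}\quad\int_0^\tau\alpha(xu_v)\,dv=t,\tag{9}$$
and it preserves $\mu=\alpha\,d\mathrm{vol}$.

**Polynomial mixing.** Ravotti [Ra2] proved polynomial 2-mixing for $C_c^\infty$ functions, with constants controlled by the uniform and $L^2$ norms of finitely many derivatives. Cutting off, and convolving with a bump function on $G$ at a polynomially small scale, extends this to bounded Lipschitz functions.

**Condition (N).** Right translation by $u_v$ has Lipschitz constant at most $\|\mathrm{Ad}(u_{-v})\|$, which grows polynomially. Since $|\tau|\lesssim|t|$, differentiating (9) in $x$ shows that the Lipschitz constants of $\tau$ and of $f_t$ also grow polynomially in $t$.

**Polynomial shearing.** By the Jacobson–Morozov theorem, there is a subgroup $a_\theta=\exp(\theta Y)$ with $a_\theta u_v=u_{e^\theta v}a_\theta$. Let $0\le\theta\le1$ and $t\ge0$. A change of variables in (9) gives $f_t(xa_\theta)=(f_{t'}x)a_\theta$, where
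$$e^\theta t=\int_0^{t'}\beta_\theta(f_vx)\,dv,\qquad\beta_\theta(x)=\frac{\alpha(xa_\theta)}{\alpha(x)}=1+\theta b(x)+O(\theta^2).$$
Here $b=Y\alpha/\alpha\in C_c^\infty(X)$ and $\int b\,d\mu=0$. Since $\beta_\theta$ is bounded below by a positive constant, we first get $t'=t+O(\theta t)$, and then
$$t'=t+\theta t\,\big(1-A_tb(x)\big)+O(\theta^2t).\tag{10}$$

Take $\omega$ uniform in $[0,1]$, and put $\theta=\omega/(\varepsilon^2t_k)$ and $w_s=f_s(xa_\theta)$. Let $r_i$ be $\theta t_i(1-A_{t_i}b(x))$ rounded to $\varepsilon\mathbb Z$, so that $|r|\lesssim\varepsilon^{-2}$.

If $\Delta\ge H\varepsilon^{-5}$, then (10) with $t=s+t_i$ gives $t'=s+t_i+r_i+O(\varepsilon)$. The flow has bounded speed. Translation by $a_\theta$ moves points by $O(\theta)=O(\varepsilon)$ and changes $\mu$ by a factor $1+O(\varepsilon)$. This proves (S2), with $O(\varepsilon)$ in place of $\varepsilon$.

Finally, by polynomial mixing and Chebyshev's inequality, $|A_{t_k}b|\le1/2$ outside a set of measure $O(\Delta^{-\zeta})$, for some $\zeta>0$. Off that set,
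$$|r_k-r_k'|\ge\frac{|\omega-\omega'|}{2\varepsilon^2}-2\varepsilon,$$
which is at least $1/\varepsilon$ with probability $1-O(\varepsilon)$. This gives (S1) once $\Delta\ge\varepsilon^{-1/\zeta}$. Proposition 7 completes the proof. ∎
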